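\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Convex Measure without Directions of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question whether every non-degenerate convex (log-concave) measure
has a nonzero direction of continuity or of Skorohod differentiability. We construct a symmetric
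convex measure $\mu$ on $\R^\N$ and a compact convex set $K$ such that $\mu(K)=1$ and $\mu(K+h)=0$
for every $h\neq 0$. Even $\mu*\mu$ is singular to all of its nontrivial translates. The marginals
of $\mu$ have log-concave densities with respect to the standard Gaussian measure, and its covariance
can be taken arbitrarily close to the identity. We also show that such singularity is typical among
isotropic convex measures and occurs on every infinite-dimensional separable Banach space.
\end{abstract}

\maketitle

\section{Introduction}
The convex, or log-concave, measures of {\sc Borell} \cite{borell} form a common generalization of
Gaussian measures and of uniform distributions on convex bodies. On $\R^n$, a convex measure which
is not concentrated on a hyperplane has a density. Its translates therefore depend continuously on
the shift in the total variation norm.

In infinite dimensions, continuity can only be expected along certain directions. For a Gaussian
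measure these form the Cameron--Martin space, and a non-degenerate convex product measure is
continuous along its coordinate axes. Integration by parts with respect to a measure starts from
such directions. It is thus a basic question whether every convex measure, other than a point mass,
has at least one nonzero direction of continuity. By a theorem of {\sc Krugova} \cite{krugova},
it is the same to ask for a direction of Skorohod differentiability. The question belongs to the
theory of differentiable measures developed by {\sc Bogachev}, see \cite[Section 4.3]{bogachev},
and to our knowledge it has remained open.\medskip

In Section \ref{s.main} we show that the answer is negative (Theorem \ref{t.main}). There is a
symmetric convex measure $\mu$ on $\R^\N$, carried by a compact convex set $K$, for which every
other translate of $K$ is a null set. Passing to $\mu*\mu$ does not create a direction of continuity
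either. Nevertheless, $\mu$ is a limit of standard Gaussian measures conditioned on symmetric
polytopes, and its covariance is as close to the identity as we please. The example can be
transferred to any infinite-dimensional separable Banach space (Corollary \ref{c.banach}).

In Section \ref{s.generic} we prove that singularity of all translates of $\mu*\mu$ is the typical
behaviour of isotropic convex measures in the sense of Baire category. In Section \ref{s.smooth} we
show that an infinite convolution of scaled copies of our example is continuous along all of
$\ell^2$.\medskip

Our setting resembles that in the work of {\sc Kunze} \cite{kunze} on norming dual pairs.
There, semigroups whose orbits are badly behaved in norm, such as the shift on measures, are studied
by testing against a small norming space of functionals, in which countably many tests suffice.
We consider the shifts on the pair $(\cM(E),C_b(E))$. Since the pair is norming, large
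distance between translates persists under small weak perturbations, and we can reduce the
singularity of uncountably many translates to countably many open conditions on
finite-dimensional marginals (Lemma \ref{l.open}).

To meet one of these conditions, we attach to a coordinate $x_k$ a large number $N$ of new pairs of
coordinates. Each pair is confined to a hexagon, and two sides of this hexagon move by
$\delta x_k$. No translation of the plane reproduces this motion. The new coordinates change the law
of $x_k$ by an amount of order $N\delta^2$, but they detect a shift of $x_k$ as soon as $N\delta$ is
large. They detect it in a sum of two independent samples as soon as $N\delta^2|\log\delta|$ is
large.\medskip

Let us comment on related results. The dichotomy of \cite{krugova} says that, along a given
direction, a convex measure is either Skorohod differentiable or singular to all of its nontrivial
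translates. It does not say whether the first case ever occurs. {\sc Zinn} \cite{zinn} found stable
measures without admissible translates, but non-Gaussian stable laws are not convex. {\sc Ball}
\cite{ball} constructed convex bodies of volume one in $\R^n$ all of whose hyperplane shadows have
size of order $\sqrt n$, so that the uniform distribution has a large derivative in every direction.
A product of such distributions, however, is still differentiable along the directions in each
factor. {\sc Ambrosio}, {\sc Savar\'e} and {\sc Zambotti} \cite{asz} associated a diffusion to every
convex measure on a separable Hilbert space without using directions of differentiability. Our
example shows that such directions need not be available. Finally, the logarithm mentioned above
comes from the well-known divergence of the Fisher information of a triangular density, see
{\sc Bobkov}, {\sc Chistyakov} and {\sc G\"otze} \cite{bcg}.

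\subsection*{Notation}
All spaces are real. We write $E$ for $\R^\N$ with the product topology and $p_n:E\to\R^n$ for the
projection on the first $n$ coordinates. The same symbol is used for projections from $\R^m$,
$m\geq n$, and for the induced maps on measures. The Euclidean norm is $|\cdot|$, and $\gamma_n$ is
the standard Gaussian measure on $\R^n$.

For a Polish space $S$, we denote by $\cM(S)$ the finite signed Borel measures with the total
variation norm $\|\cdot\|$, and by $\sigma$ the topology $\sigma(\cM(S),C_b(S))$. Two probability
measures are mutually singular if and only if their distance is $2$. The translate of $\mu$ by $h$ is
$(\tau_h\mu)(A):=\mu(A-h)$, and $\Cov\mu$ is the covariance matrix of $\mu$.

\section{Translates on a Norming Dual Pair}\label{s.prelim}

\begin{defn}
Let $\mu$ be a Radon probability measure on a locally convex space. It is called {\it convex} if
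\[ \mu(sA+(1-s)B)\geq\mu(A)^s\mu(B)^{1-s} \]
for all nonempty compact sets $A,B$ and all $s\in(0,1)$. A vector $h$ is a {\it direction of
continuity} of $\mu$ if $\|\tau_{sh}\mu-\mu\|\to0$ as $s\to0$. We call $\mu$ {\it rigid} if
$\|\tau_h\mu-\mu\|=2$ for every $h\neq0$.
\end{defn}

A rigid measure has no nonzero direction of continuity. It is then not Skorohod differentiable along
any $h\neq 0$ either, since this would make $s\mapsto\tau_{sh}\mu$ Lipschitz continuous in norm.

We use the following facts from \cite{borell}. A probability measure on $\R^n$ with a log-concave
density is convex, and a probability measure $\mu$ on $E$ is convex if and only if all $p_n\mu$ are.
Convexity is preserved by continuous affine maps, products, conditioning on closed convex sets of
positive measure, and $\sigma$-limits. For a convex measure, the $L^4$-norm of a continuous linear
functional is at most a universal multiple of its $L^2$-norm. We also need Pr\'ekopa's theorem that
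marginals of log-concave functions are log-concave, and the Brascamp--Lieb inequality, see \cite{bl}
for both. The latter says that a probability measure $\rho$ with a log-concave density with respect
to $\gamma_n$ satisfies
\begin{equation}\label{eq.bl}
\operatorname{Var}_\rho f\leq\int|\nabla f|^2\,d\rho
\end{equation}
for all $f\in C^1(\R^n)$ with bounded gradient.

For Polish $S$, the pair $(\cM(S),C_b(S))$ is a norming dual pair, see \cite[Section 2]{kunze}. That is,
\begin{equation}\label{eq.norming}
\|\nu\|=\sup\Big\{\int f\,d\nu : f\in C_b(S),\ \|f\|_\infty\leq1\Big\}.
\end{equation}
On the probability measures, $\sigma$ is metrizable. For $S=E$, convergence of probability measures
in $\sigma$ is equivalent to $\sigma$-convergence of all their marginals.

\begin{defn}
For a probability measure $\rho$ on $\R^n$, an index $k\leq n$ and $\eps>0$, put
\[ \Delta_{k,\eps}(\rho):=\inf\big\{\|\tau_h(\rho*\rho)-\rho*\rho\| : h\in\R^n,\ |h_k|\geq\eps\big\}. \]
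\end{defn}

This quantity is nondecreasing in $\eps$.

\begin{lem}\label{l.open}
\begin{enumerate}
\item $\Delta_{k,\eps}$ is lower semicontinuous for $\sigma$, and
$|\Delta_{k,\eps}(\rho)-\Delta_{k,\eps}(\rho')|\leq4\|\rho-\rho'\|$.
\item Let $\mu$ be a probability measure on $E$ with $\sup_{n\geq k}\Delta_{k,\eps}(p_n\mu)=2$ for
all $k\in\N$ and $\eps>0$. Then $\mu*\mu$ and $\mu$ are rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho_j\to\rho$ in $\sigma$. Put $\nu_j:=\rho_j*\rho_j$ and $\nu:=\rho*\rho$, so that
$\nu_j\to\nu$ in $\sigma$. Choose $h^j$ with $|h^j_k|\geq\eps$ and
$\|\tau_{h^j}\nu_j-\nu_j\|\leq\Delta_{k,\eps}(\rho_j)+1/j$. After passing to a subsequence, we may
assume that $\Delta_{k,\eps}(\rho_j)$ converges to its lower limit and that either $|h^j|\to\infty$ or
$h^j\to h$. In the first case, tightness of $(\nu_j)$ gives $\|\tau_{h^j}\nu_j-\nu_j\|\to2$. In the
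second case, $\tau_{h^j}\nu_j-\nu_j\to\tau_h\nu-\nu$ in $\sigma$, and \eqref{eq.norming} gives
\[ \Delta_{k,\eps}(\rho)\leq\|\tau_h\nu-\nu\|\leq\liminf_{j}\|\tau_{h^j}\nu_j-\nu_j\|. \]
This proves semicontinuity. The estimate follows from $\|\rho*\rho-\rho'*\rho'\|\leq2\|\rho-\rho'\|$.

(ii) Let $h\neq0$ and pick $k$ with $\eps:=|h_k|>0$. Convolution with $\mu$ and the maps $p_n$ are
contractions on measures. Hence, for $n\geq k$,
\[ \|\tau_h\mu-\mu\|\geq\|\tau_h(\mu*\mu)-\mu*\mu\|\geq\Delta_{k,\eps}(p_n\mu). \qedhere \]
\end{proof}

\section{A Rigid Convex Measure}\label{s.main}

We come to the answer to the question from the introduction.

\begin{thm}\label{t.main}
For every $\alpha\in(0,1)$ there are a symmetric convex measure $\mu$ on $E$ and a symmetric,
compact, convex set $K\subset\ell^\infty$, bounded in $\ell^\infty$ and taken with the topology of
$E$, with the following properties.
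\begin{enumerate}
\item $\mu(K)=1$ and $\mu(K+h)=0$ for every $h\in E\setminus\{0\}$.
\item $\mu$ and $\mu*\mu$ are rigid.
\item For every $n$, the marginal $p_n\mu$ has a log-concave density with respect to $\gamma_n$, and
$(1-\alpha)I\leq\Cov p_n\mu\leq I$.
\end{enumerate}
\end{thm}

The proof needs some preparation. Fix $R\geq2$. For $u\in\R$ consider the set
\[ H_u:=\{y\in\R^2 : |y_1|\leq R,\ |y_2|\leq R,\ |y_1+y_2-u|\leq R\}, \]
which is a hexagon for $|u|\leq 1$. Put $F(u):=\gamma_2(H_u)$. If $F(u)>0$, let $\pi_u$ be $\gamma_2$
conditioned on $H_u$, with mean $m(u)$ and covariance $\Sigma(u)$. Denote by
$f_{1,u},f_{2,u},f_{3,u}$ the densities of $y_1$, $y_2$ and $y_1+y_2-u$ under $\pi_u$. They vanish
outside $[-R,R]$.

\begin{lem}\label{l.hex}
We have $F(u)\leq F(0)$ for all $u\in\R$. Moreover, there are constants $0<c\leq C$, depending only
on $R$, such that for $|u|\leq1$ the following hold.
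\begin{enumerate}
\item $F(u)\geq(1-Cu^2)F(0)$.
\item $c\leq f_{i,u}\leq C$ and $|f_{i,u}-f_{i,0}|\leq C|u|$ on $[-R,R]$, for $i=1,2,3$.
\item $|m(u)|\leq C|u|$ and $\|\Sigma(u)-\Sigma(0)\|\leq C|u|$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $F$ is even because $H_{-u}=-H_u$, and it is log-concave by Pr\'ekopa's theorem. Hence
it is maximal at $0$. Let $g$ be the standard Gaussian density multiplied by the indicator of
$[-R,R]$, and put $q:=g*g$. As $g$ is bounded and of bounded variation, $q$ is Lipschitz continuous.
It is strictly positive on $(-2R,2R)$. We have
\[ F(u)=\int_{u-R}^{u+R}q(s)\,ds . \]
Thus $F$ is bounded away from $0$ on $[-1,1]$, and $F'$ is Lipschitz continuous with $F'(0)=0$.
This gives (i).

For $|v|\leq R$ we have
\[ f_{1,u}(v)=f_{2,u}(v)=\frac{g(v)}{F(u)}\int_{u-v-R}^{u-v+R}g(s)\,ds,\qquad
f_{3,u}(v)=\frac{q(v+u)}{F(u)}. \]
The interval of integration meets $[-R,R]$ in an interval of length $2R-|u-v|\geq1$. Also
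$|v+u|\leq R+1<2R$. So these functions are bounded above and away from $0$, and they are Lipschitz
continuous in $u$, uniformly in $v$. This proves (ii).

Finally, the symmetric difference of $H_u$ and $H_0$ has $\gamma_2$-measure $O(|u|)$, so that
$\|\pi_u-\pi_0\|=O(|u|)$. All $\pi_u$ live on $[-R,R]^2$ and $m(0)=0$, whence (iii).
\end{proof}

We now describe the extension step. Let $\rho$ be a convex measure on $\R^n$ and let $k\leq n$.
For small $\delta>0$ put
\[ N:=\big\lceil\delta^{-2}|\log\delta|^{-1/2}\big\rceil . \]
As $\delta\to0$, we have
\begin{equation}\label{eq.scales}
N\delta^2\to0,\qquad N\delta\to\infty,\qquad N\delta^2|\log\delta|\to\infty .
\end{equation}
Write the points of $\R^{n+2N}$ as $z=(x,y^1,\dots,y^N)$ with $x\in\R^n$ and $y^j\in\R^2$. The set
\[ P_\delta:=\{z : y^j\in H_{\delta x_k}\text{ for }j=1,\dots,N\} \]
is a symmetric convex polyhedron. We let $\rho^\delta$ be $\rho\otimes\gamma_{2N}$ conditioned on
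$P_\delta$. For small $\delta$, this is a well-defined convex measure. Under $\rho^\delta$ and given
$x$, the vectors $y^1,\dots,y^N$ are independent with law $\pi_{\delta x_k}$.

\begin{prop}\label{p.step}
Let $\eps>0$. As $\delta\to0$, the following hold.
\begin{enumerate}
\item $\|p_n\rho^\delta-\rho\|\to0$, and the first two moments of $p_n\rho^\delta$ converge to those
of $\rho$.
\item $\sup\{\rho^\delta(P_\delta+h) : h\in\R^{n+2N},\ |h_k|\geq\eps\}\to0$.
\item $\Delta_{k,\eps}(\rho^\delta)\to2$.
\item If $\rho$ has compact support, then
$\|\Cov\rho^\delta-\Cov\rho\oplus\Sigma(0)\oplus\dots\oplus\Sigma(0)\|\to0$ in the operator norm.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The density of $p_n\rho^\delta$ with respect to $\rho$ is proportional to
$(F(\delta x_k)/F(0))^N$. By Lemma \ref{l.hex} and \eqref{eq.scales}, this function is at most $1$ and
converges to $1$ pointwise. Dominated convergence gives (i).\medskip

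(ii) For $j\leq N$ consider the linear functionals
\[ \lambda_{1,j}(z):=y^j_1,\qquad\lambda_{2,j}(z):=y^j_2,\qquad
\lambda_{3,j}(z):=y^j_1+y^j_2-\delta x_k . \]
Then $P_\delta$ is defined by the inequalities $|\lambda_{i,j}|\leq R$. Let $h\in\R^{n+2N}$ with
$|h_k|\geq\eps$, and put $\eta:=\delta\eps/3$. Since
\[ \lambda_{1,j}(h)+\lambda_{2,j}(h)-\lambda_{3,j}(h)=\delta h_k, \]
we can choose, for every $j$, a functional $\lambda_j\in\{\pm\lambda_{i,j}:i=1,2,3\}$ with
\begin{equation}\label{eq.choice}
\lambda_j(h)\geq\eta .
\end{equation}
Given $x$ with $|\delta x_k|\leq1$, the variables $\lambda_j(z)$ are independent under $\rho^\delta$.
The density of $\lambda_j(z)$ is one of the functions $f_{i,\delta x_k}$ or its reflection.

If $z\in P_\delta+h$, then $\lambda_j(z)\geq-R+\eta$ for all $j$. By Lemma \ref{l.hex} (ii), for
$\eta\leq 1$,
\[ \rho^\delta(P_\delta+h)\leq\rho^\delta\{|x_k|>1/\delta\}+(1-c\eta)^N . \]
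The right-hand side does not depend on $h$, and it tends to $0$ by (i) and \eqref{eq.scales}.\medskip

(iii) We keep $h$, $\eta$ and $\lambda_j$ as above. We may assume $\eta\leq1/4$, and we put
$L:=\log(1/\eta)$. The constants $C_1,C_2,C_3$ below depend only on $R$. Let $z,z'$ be independent
with law $\rho^\delta$, and let
\[ r_j:=2R-\lambda_j(z+z')\geq0 . \]
Fix $M\geq1$ and assume $\delta M\leq1$. We condition on $x$ and $x'$, where $|x_k|,|x'_k|\leq M$, and
write $\EE$ for the conditional expectation. Then $r_1,\dots,r_N$ are independent. If $f$ and $\tilde f$
are the densities of $\lambda_j(z)$ and $\lambda_j(z')$, the density of $r_j$ is
\[ g_j(r)=\int_0^rf(R-s)\tilde f(R-r+s)\,ds\qquad(0\leq r\leq2). \]
Let $g^0_j$ be the same density for $x_k=x_k'=0$. By Lemma \ref{l.hex} (ii),
\begin{equation}\label{eq.edge}
c^2r\leq g_j(r)\leq C^2r,\qquad|g_j(r)-g^0_j(r)|\leq2C^2\delta Mr\qquad(0\leq r\leq2).
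\end{equation}

We test with the nonincreasing function
\[ \varphi(r):=\Big(\frac1{\max\{r,\eta\}}-1\Big)^+\qquad(r\in\R). \]
Note that $\varphi(r-\eta)$ is at most $1/\eta$ everywhere, is at most $2/r$ for $r\geq2\eta$, and
vanishes for $r\geq2$. Hence \eqref{eq.edge} gives
\begin{equation}\label{eq.var}
\EE\varphi(r_j)^2\leq\EE\varphi(r_j-\eta)^2\leq C_1L .
\end{equation}
For $2\eta\leq r\leq1$ we have $\varphi(r-\eta)-\varphi(r)\geq\eta/r^2$. Therefore
\begin{equation}\label{eq.gap}
\EE\varphi(r_j-\eta)-\EE\varphi(r_j)\geq c^2\eta\log\frac1{2\eta}\geq\frac{c^2\eta L}2=:D .
\end{equation}
The number $a_j:=\int_0^1\varphi g_j^0\,dr$ does not depend on $x,x'$. Since $r\varphi(r)\leq1$ for
$r\geq 0$, the second estimate in \eqref{eq.edge} yields
\begin{equation}\label{eq.bias}
|\EE\varphi(r_j)-a_j|\leq C_2\delta M\leq D/4 .
\end{equation}
The last inequality holds for all $\delta$ below a bound which depends only on $R$, $\eps$ and $M$.

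Now put
\[ \Psi(w):=\sum_{j=1}^N\varphi(2R-\lambda_j(w)),\qquad
A:=\Big\{w\in\R^{n+2N} : \Psi(w)>\sum_{j=1}^Na_j+\frac{ND}2\Big\}. \]
Then $\Psi(z+z')=\sum_j\varphi(r_j)$. By \eqref{eq.choice} and the monotonicity of $\varphi$, we also
have $\Psi(z+z'+h)\geq\sum_j\varphi(r_j-\eta)$. By \eqref{eq.gap} and \eqref{eq.bias}, the mean of the
first sum is at most $\sum_ja_j+ND/4$, and that of the second is at least $\sum_ja_j+3ND/4$. By
\eqref{eq.var} and Chebyshev's inequality, each of the events $z+z'\in A$ and $z+z'+h\notin A$ thus has
conditional probability at most
\[ \frac{C_1NL}{(ND/4)^2}=\frac{C_3}{N\eta^2L}. \]
The set $A$ does not depend on $x,x'$. Removing the conditioning and putting
$\nu:=\rho^\delta*\rho^\delta$, we obtain
\[ \tfrac12\|\tau_h\nu-\nu\|\geq\tau_h\nu(A)-\nu(A)
\geq1-\frac{2C_3}{N\eta^2L}-4\rho^\delta\{|x_k|>M\}. \]
This bound is uniform in $h$. By \eqref{eq.scales}, $N\eta^2L\to\infty$. Hence, by (i),
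\[ \liminf_{\delta\to0}\Delta_{k,\eps}(\rho^\delta)\geq2-8\rho\{|x_k|>M\}. \]
Letting $M\to\infty$ proves (iii).\medskip

(iv) The covariance of $z$ is the covariance of its conditional mean given $x$, plus the expectation of
its conditional covariance. The conditional mean is $(x,m(\delta x_k),\dots,m(\delta x_k))$. As $x_k$ is
bounded, Lemma \ref{l.hex} (iii) shows that the last $2N$ entries form a vector of length
$O(\sqrt N\delta)$, which tends to $0$. The conditional covariance is
$0\oplus\Sigma(\delta x_k)\oplus\dots\oplus\Sigma(\delta x_k)$, and it is within $O(\delta)$ of
$0\oplus\Sigma(0)\oplus\dots\oplus\Sigma(0)$. Together with (i), this gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
As $R\to\infty$, we have $\Sigma(0)\to I$. Fix $R\geq2$ with $\Sigma(0)\geq(1-\alpha/2)I$. Choose a
sequence $(k_m,\eps_m)_{m\in\N}$ with $k_m\leq m$ in which every pair $(k,1/l)$, $k,l\in\N$, occurs
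infinitely often.

We define measures $\rho_m$ on $\R^{n_m}$ recursively, starting with $n_0=2$ and $\rho_0=\pi_0$. Given
$\rho_{m-1}$, let $\rho_m:=(\rho_{m-1})^{\delta}$ be its extension for the index $k_m$, and call the
corresponding polyhedron $Q_m\subset\R^{n_m}$. Note that $k_m\leq m\leq n_{m-1}$. By induction, $\rho_m$
is $\gamma_{n_m}$ conditioned on a symmetric polytope contained in $[-R,R]^{n_m}$. By Proposition
\ref{p.step}, we can take $\delta$ so small that
\begin{gather}
\|p_{n_{m-1}}\rho_m-\rho_{m-1}\|\leq2^{-m},\label{eq.a}\\
\rho_m(Q_m+h)\leq2^{-m}\quad\text{whenever }|h_{k_m}|\geq\eps_m,\label{eq.b}\\
\Delta_{k_m,\eps_m}(\rho_m)\geq2-2^{-m},\label{eq.c}\\
\|\Cov\rho_m-\Cov\rho_{m-1}\oplus\Sigma(0)\oplus\dots\oplus\Sigma(0)\|\leq2^{-m-1}\alpha.\label{eq.d}
\end{gather}

By \eqref{eq.a}, for each $n$ the marginals $p_n\rho_m$ converge in norm as $m\to\infty$. The limits
are consistent, so they are the marginals of a probability measure $\mu$ on $[-R,R]^\N$. This measure
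is symmetric and convex, and
\begin{equation}\label{eq.close}
\|p_{n_m}\mu-\rho_m\|\leq2^{-m}.
\end{equation}

(i) The set
\[ K:=\{x\in[-R,R]^\N : p_{n_m}x\in Q_m\text{ for all }m\geq 1\} \]
is symmetric, compact and convex. For $m'\geq m$, the measure $p_{n_m}\rho_{m'}$ is concentrated on
$Q_m$. Hence $\mu(K)=1$. Let $h\neq0$ and choose $k,l$ with $|h_k|\geq1/l$. For the infinitely many $m$
with $(k_m,\eps_m)=(k,1/l)$, we infer from \eqref{eq.b} and \eqref{eq.close} that
\[ \mu(K+h)\leq(p_{n_m}\mu)(Q_m+p_{n_m}h)\leq2\cdot 2^{-m}. \]
Thus $\mu(K+h)=0$.

(ii) By \eqref{eq.c}, \eqref{eq.close} and Lemma \ref{l.open} (i), we have
$\Delta_{k_m,\eps_m}(p_{n_m}\mu)\geq2-5\cdot2^{-m}$. So Lemma \ref{l.open} (ii) applies.

(iii) By Pr\'ekopa's theorem, $p_n\rho_m$ has a log-concave density with respect to $\gamma_n$ whenever
$n_m\geq n$. A subsequence of these densities converges almost everywhere to a density of $p_n\mu$, and
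the lower limit of log-concave functions is log-concave. The bound $\Cov p_n\mu\leq I$ now follows from
\eqref{eq.bl}. By \eqref{eq.d} and induction, $\Cov\rho_m\geq(1-\alpha)I$ for all $m$. Since the
coordinates are bounded by $R$, this inequality passes to the limit.
\end{proof}

\begin{rem}
Fix $h\neq0$. If $x\in K$ and $x+sh\in K$ for some $s\neq0$, then by convexity this also holds for a
rational $s\neq0$. By Theorem \ref{t.main} (i), such $x$ form a null set. So for $\mu$-almost every $x$
the line $x+\R h$ meets $K$ only in $x$, and the conditional measures of $\mu$ on the lines parallel to
$h$ are point masses.
\end{rem}

The example does not depend on the choice of $\R^\N$ as the ambient space.

\begin{cor}\label{c.banach}
Every infinite-dimensional separable Banach space $X$ carries a symmetric convex measure $\nu$ with
compact support such that $\nu$ is not concentrated on any closed hyperplane, and $\nu$ and $\nu*\nu$
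are rigid.
\end{cor}

\begin{proof}
There is a biorthogonal system $(e_n,e_n^*)$ in $X$ such that $\|e_n\|=1$ and the $e_n$ span a dense
subspace, see \cite[Section 1.f]{lt}. Define $J:\ell^\infty\to X$ by $Jx:=\sum_n2^{-n}x_ne_n$. Then $J$
is linear and injective, and it is continuous on every cube $[-r,r]^\N$ for the product topology. Let
$\nu$ be the image under $J$ of the measure $\mu$ from Theorem \ref{t.main}. It is symmetric and convex,
and it is carried by the compact set $J(K)$.

If $x^*\in X^*$ is nonzero, then so is $a:=(2^{-n}x^*(e_n))_n\in\ell^1$. By Theorem \ref{t.main} (iii),
the variance of $x^*$ under $\nu$ is at least $(1-\alpha)|a|^2>0$.

Let $h\in X\setminus\{0\}$. If $h\notin J(\ell^\infty)$, then $J(2K)$ and $J(2K)+h$ are disjoint. If
$h=Jb$, then $J$ is a homeomorphism from a cube containing $2K$ and $2K+b$ onto its image, and it carries
the singular pair $\mu*\mu$, $\tau_b(\mu*\mu)$ to $\nu*\nu$, $\tau_h(\nu*\nu)$. In both cases the last
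two measures are mutually singular. Rigidity of $\nu$ follows, as convolution with $\nu$ is a
contraction.
\end{proof}

\section{Typical Convex Measures}\label{s.generic}

A measure on $E$ or $\R^n$ is {\it isotropic} if its coordinates have mean $0$ and are orthonormal in
$L^2$. Denote by $\cK$ the set of isotropic convex measures on $E$, endowed with $\sigma$. This set is
tight. It is also closed, since the fourth moments of the coordinates are uniformly bounded. Thus $\cK$
is a compact metrizable space.

\begin{thm}\label{t.generic}
There is a dense $G_\delta$-subset of $\cK$ all of whose elements $\mu$ have the property that $\mu$ and
$\mu*\mu$ are rigid.
\end{thm}

\begin{proof}
For $k,l\in\N$ put
\[ \mathcal U_{k,l}:=\{\mu\in\cK : \Delta_{k,1/l}(p_n\mu)>2-1/l\text{ for some }n\geq k\}. \]
These sets are open by Lemma \ref{l.open} (i), and every measure in their intersection satisfies the
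hypothesis of Lemma \ref{l.open} (ii). By Baire's theorem, it remains to show that $\mathcal U_{k,l}$ is
dense.

Let $\mu\in\cK$ and $n\geq k$. Put $\rho:=p_n\mu$, and form $\rho^\delta$ for the index $k$.
Orthonormalize the constant function and the coordinate functions in $L^2(\rho^\delta)$ by the
Gram--Schmidt procedure, in the following order: first $1$, then $x_k$, then the other $x_i$, and
finally the new coordinates. This defines an affine bijection $T_\delta$ of $\R^{n+2N}$ such that the
image $\tilde\rho^\delta$ of $\rho^\delta$ is isotropic.

The first $n$ components of $T_\delta$ depend only on $x$. By Proposition \ref{p.step} (i), they
converge to the identity of $\R^n$, and so $p_n\tilde\rho^\delta\to\rho$ in $\sigma$. The $k$-th
component is $(x_k-b_\delta)/s_\delta$, where $b_\delta$ and $s_\delta$ are the mean and the standard
deviation of $x_k$, and $s_\delta\to1$. Hence, for small $\delta$,
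\[ \Delta_{k,1/l}(\tilde\rho^\delta)=\Delta_{k,s_\delta/l}(\rho^\delta)
\geq\Delta_{k,1/(2l)}(\rho^\delta)>2-1/l \]
by Proposition \ref{p.step} (iii). The product of $\tilde\rho^\delta$ with standard Gaussian measures
in the remaining coordinates thus belongs to $\mathcal U_{k,l}$, and its $n$-th marginal is as close to
$p_n\mu$ as we wish. Since $n$ was arbitrary, $\mu$ lies in the closure of $\mathcal U_{k,l}$.
\end{proof}

\section{$Y$-Integrals and Infinite Convolutions}\label{s.smooth}

Let $\mu$ be the measure from Theorem \ref{t.main}, viewed as a measure on the first space of the
norming dual pair $(\ell^\infty,\ell^1)$. For $g\in L^2(\mu)$, the function $x\mapsto g(x)x$ is
$Y$-integrable in the sense of \cite[Section 4]{kunze}, with $Y=\ell^1$. Its integral is the sequence
$(\int gx_n\,d\mu)_{n}$. By Theorem \ref{t.main} (iii), the coordinates form a Riesz sequence in
$L^2(\mu)$, so these integrals fill exactly $\ell^2$.

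For a centered Gaussian measure, the corresponding space of integrals is the Cameron--Martin space. For
$\mu$ and $\mu*\mu$ it contains no nonzero direction of continuity. Our last result shows that the
Gaussian picture returns after infinitely many convolutions. The matrix field $U$ in the proof is the
Stein kernel constructed in \cite{cfp}.

\begin{prop}\label{p.smooth}
Let $\alpha<1/2$ and $\sqrt{2\alpha}<\theta<1$. Let $X_0,X_1,\dots$ be independent with law $\mu$, and
let $\nu$ be the law of $\sum_{j\geq0}\theta^jX_j$. Then
\[ \|\tau_h\nu-\nu\|\leq\frac{|h|}{1-\sqrt{2\alpha}/\theta}\qquad\text{for all }h\in\ell^2 . \]
\end{prop}

\begin{proof}
The norm of a measure on $E$ is the supremum of the norms of its marginals. We may therefore replace
$\mu$ by $\rho:=p_n\mu$ and assume $h\in\R^n$.

For $w\in\R^n$ and $f\in C^1$ with bounded gradient, \eqref{eq.bl} and $\Cov\rho\leq I$ give
$|\int\dual wxf\,d\rho|\leq|w|\,\|\nabla f\|_{L^2(\rho)}$. By the Riesz representation theorem, there is
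a matrix field $U$ with
\begin{equation}\label{eq.stein}
\int\dual wxf\,d\rho=\int\dual{Uw}{\nabla f}\,d\rho,\qquad\int|Uw|^2\,d\rho\leq|w|^2 .
\end{equation}
Taking $f$ linear, we find $\int U\,d\rho=\Cov\rho\geq(1-\alpha)I$. Consequently,
$\int|w-Uw|^2\,d\rho\leq2\alpha|w|^2$.

Put $w_0:=h$ and $w_{j+1}:=w_j-U(X_j)w_j$. Then $w_j$ depends only on $X_0,\dots,X_{j-1}$, so that
$\EE|w_j|^2\leq(2\alpha)^j|h|^2$. In particular, $h=\sum_jU(X_j)w_j$ in $L^2$. Let
$S:=\sum_j\theta^jX_j$, and let $f\in C^1$ be bounded with bounded gradient. Applying \eqref{eq.stein}
in the variable $X_j$, we obtain
\[ \EE\dual h{\nabla f(S)}=\sum_{j\geq0}\theta^{-j}\,\EE\big[\dual{w_j}{X_j}f(S)\big]. \]
The $j$-th term has modulus at most $(\sqrt{2\alpha}/\theta)^j|h|\,\|f\|_\infty$. We apply this to
$f(\cdot+sh)$ and integrate over $s\in[0,1]$ to get
\[ \Big|\int f\,d(\tau_h\nu-\nu)\Big|\leq\frac{|h|\,\|f\|_\infty}{1-\sqrt{2\alpha}/\theta}. \]
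By mollification, this extends to all $f\in C_b(\R^n)$, and \eqref{eq.norming} finishes the proof.
\end{proof}

\begin{rem}
We do not know whether $\mu*\mu*\mu$ can be rigid for a convex measure $\mu$ which is not a point mass.
The proof of Proposition \ref{p.step} (iii) does not extend to three summands. The densities $g_j$ then
vanish to second order at $0$, and the logarithm in \eqref{eq.gap} is lost.
\end{rem}

\end{document}
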